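\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\NL}{\operatorname{NL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}[1]{\mathbf 1_{\{#1\}}}

\title{The Covering Radius of $\RM_q(1,n)$ is $(q-1)q^{n-1}-q^{n/2-1}$\\
for Every Square $q$ and Every $n\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}

Write $\rho_q(1,n)$ for the covering radius of the first-order Reed--Muller
code $\RM_q(1,n)$, whose words are the affine functions $\F_q^n\to\F_q$.
Leducq \cite{Led} proved that
\begin{equation}\label{eq:known}
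 (q-1)q^{n-1}-q^{\lceil n/2\rceil-1}\le\rho_q(1,n)\le(q-1)q^{n-1}-q^{n/2-1},
\end{equation}
and that quadratic functions do no better than the left side.
The two sides agree for even $n$, and the value for odd $n>1$ is an open
problem. For $q>2$, the only such values we know of are $\rho_3(1,3)=16$ and
$\rho_3(1,5)=156$ \cite{Led}. Schmidt \cite{Sch} showed that
$\rho_q(1,n)=(q-1)q^{n-1}-(1+o(1))q^{n/2-1}$ as $n\to\infty$, for a set of
characteristics of density one, and for all $q$ under the generalized Riemann
hypothesis.

We prove that when $q$ is a square, the upper bound in \eqref{eq:known} is
attained exactly for every odd $n\ge5$. The extremal functions are explicit,
and the proof works in every characteristic. For example, $\rho_4(1,5)=760$,
where \eqref{eq:known} gives the range from $752$ to $760$. We also prove that
the bound is not attained for $q=4$ and $n=3$. For square $q$, the only
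covering radius left undetermined is the one with $n=3$. Nonsquare $q$ are not
treated.

\section{Preliminaries}

Let $V$ be an $n$-dimensional space over $\F_q$, with dual space $V^*$.
For $f:V\to\F_q$, $\ell\in V^*$ and $c\in\F_q$, put
\[
 N_f(\ell,c)=\#\{x\in V\mid f(x)=\ell(x)+c\}.
\]
The distance from $f$ to the code is $\NL(f)=q^n-\max_{\ell,c}N_f(\ell,c)$,
and $\rho_q(1,n)$ is the largest such distance. We have
\begin{equation}\label{eq:moments}
 \sum_c\bigl(N_f(\ell,c)-q^{n-1}\bigr)=0,\quad
 \sum_{\ell,c}\bigl(N_f(\ell,c)-q^{n-1}\bigr)^2=(q-1)q^{2n-1}.
\end{equation}
For the second identity, note that $q^n$ affine functions agree with $f$ at a
given point and $q^{n-1}$ agree with it at two given points. Hence
$\sum N_f(\ell,c)^2=q^{2n}+q^n(q^n-1)q^{n-1}$.

Let $\varepsilon=\pm1$. We say that $f$ has \emph{type} $\varepsilon$ if there
is a map $f^*:V^*\to\F_q$ such that
\begin{equation}\label{eq:type}
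 N_f(\ell,c)=q^{n-1}+\varepsilon q^{n/2-1}\bigl(q\one{c=f^*(\ell)}-1\bigr)
 \quad\text{for all }\ell,c.
\end{equation}
Invertible linear changes of variables and the addition of affine functions
preserve the type.

The three lemmas of this section are standard, and we prove them for
completeness. The first is the upper bound of \cite{Led}, which extends the
binary bound of \cite{HKM}, together with its case of equality. Criteria for
equality are studied in \cite{Rya1,Rya2}.

\begin{lemma}\label{lem:bound}
Every $f:V\to\F_q$ satisfies $\NL(f)\le(q-1)q^{n-1}-q^{n/2-1}$, with equality
if and only if $f$ has type $-1$.
\end{lemma}
\begin{proof}
Put $D=N_f-q^{n-1}$ and $R=\max D$. The first identity in \eqref{eq:moments}
gives $R\ge0$ and $-(q-1)R\le D\le R$. By both identities,
\[
 0\le\sum_{\ell,c}(R-D)\bigl(D+(q-1)R\bigr)=(q-1)q^{n+1}\bigl(R^2-q^{n-2}\bigr).
\]
Thus $R\ge q^{n/2-1}$, with equality exactly when $D$ takes only the values
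$R$ and $-(q-1)R$. In that case, since $\sum_cD(\ell,c)=0$, the second value
occurs once for each $\ell$. This is \eqref{eq:type} with $\varepsilon=-1$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $f:V\to\F_q$ has type $\varepsilon$ and $g:V'\to\F_q$ has type
$\varepsilon'$, then the function $f(x)+g(y)$ on $V\times V'$ has type
$\varepsilon\varepsilon'$.
\end{lemma}
\begin{proof}
Let $n'=\dim V'$ and $E_d(c)=q\one{c=d}-1$. Then $\sum_cE_d(c)=0$ and
$\sum_sE_d(s)E_{d'}(c-s)=qE_{d+d'}(c)$. The number of solutions of
$f(x)+g(y)=\ell(x)+\ell'(y)+c$ is therefore
\[
 \sum_sN_f(\ell,s)N_g(\ell',c-s)
 =q^{n+n'-1}+\varepsilon\varepsilon'q^{(n+n')/2-1}E_{f^*(\ell)+g^*(\ell')}(c).
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:planes}
On $\F_q^2$, the form $y_1y_2$ has type $+1$, and every anisotropic quadratic
form has type $-1$.
\end{lemma}
\begin{proof}
Subtracting a linear function from $y_1y_2$ gives a translate of $y_1y_2$ plus
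a constant. It takes one value $2q-1$ times and each other value $q-1$ times.

An anisotropic binary form is linearly equivalent to the norm $y^{q+1}$ on
$\F_{q^2}$. Every linear function on this field is $a^qy+ay^q$ for some $a$,
and
\[
 y^{q+1}-a^qy-ay^q=(y-a)^{q+1}-a^{q+1}.
\]
This takes one value once and each other value $q+1$ times.
\end{proof}

By these lemmas, it suffices to find a function of type $+1$ in odd dimension
and then add an anisotropic form in two new variables.

\section{A Spread over the Subfield}

In this section and the next, $q=r^2$ and $m\ge3$ is odd. Put
\[
 M=r^m=q^{m/2},\quad V=\F_{q^m}=\F_{M^2},\quad K=\F_M.
\]
For $\mu\in\F_q$ write $\bar\mu=\mu^r$. Since $m$ is odd, $\mu^M=\bar\mu$ and
$K\cap\F_q=\F_r$. Let $U$ be the subgroup of order $M+1$ in $V^\times$, and
let $U_0$ be the subgroup of order $r+1$ in $\F_q^\times$. Then
$U_0\subseteq U$, and $\mu\mapsto\mu/\bar\mu$ induces a bijection
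$\F_q^\times/\F_r^\times\to U_0$.

The homomorphism $x\mapsto x^{1-M}$ maps $V^\times$ onto $U$ with kernel
$K^\times$. Consequently the sets
\[
 K_u=\{0\}\cup\{x\in V^\times\mid x^{1-M}=u\},\quad u\in U,
\]
are the $M+1$ one-dimensional $K$-subspaces of $V$. Any two of them meet in
zero and have sum $V$. They are linear over $\F_r$, and the scalars of $\F_q$
permute them:
\begin{equation}\label{eq:action}
 \mu K_u=K_{(\mu/\bar\mu)u},\quad\mu\in\F_q^\times.
\end{equation}

\begin{lemma}\label{lem:spread}
Let $\ell:V\to\F_q$ be a nonzero $\F_q$-linear function. There is $u_0\in U$
such that $\ell(\mu K_{u_0})=\mu\F_r$ for all $\mu\in\F_q^\times$, and
$\ell(K_u)=\F_q$ for all $u\notin U_0u_0$.
\end{lemma}
\begin{proof}
Write $\ell(x)=\Tr_{V/\F_q}(ax)$ with $a\ne0$, and choose $u_0$ so that
$K_{u_0}=a^{-1}K$. The trace of an element of $K$ is a sum of its powers, so
it lies in $K\cap\F_q=\F_r$. Thus $\ell(K_{u_0})\subseteq\F_r$.
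For $\mu\in\F_q\setminus\F_r$, equation \eqref{eq:action} gives
$K_{u_0}+\mu K_{u_0}=V$, so $\ell$ does not vanish on $K_{u_0}$. This proves
the first assertion.

If $\ell(K_u)\ne\F_q$, then this $\F_r$-subspace lies in $\mu\F_r$ for some
$\mu\ne0$. Hence $\ell(K_u+\mu K_{u_0})\subseteq\mu\F_r$, and so
$K_u+\mu K_{u_0}\ne V$. It follows that $K_u=\mu K_{u_0}$ and $u\in U_0u_0$.
\end{proof}

\begin{lemma}\label{lem:labels}
There is a map $h:U\to\F_q$ such that
\begin{align}
 h(\zeta u)&=\zeta h(u)&&(\zeta\in U_0,\ u\in U),\label{eq:equivariant}\\
 \#h^{-1}(c)&=M/q+\one{c=0}&&(c\in\F_q).\label{eq:balanced}
\end{align}
\end{lemma}
\begin{proof}
Let $\gamma$ generate $U$ and let $\theta$ generate $\F_q^\times$. Each element
of $U$ is uniquely $\zeta\gamma^i$ with $\zeta\in U_0$ and
$0\le i<(M+1)/(r+1)$. Put $I=(r-1)r^{m-2}$. Since $(r+1)I=M-M/q$, we have
$I<(M+1)/(r+1)$. Define
\begin{equation}\label{eq:h}
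 h(\zeta\gamma^i)=
 \begin{cases}
  \zeta\theta^i,&i<I,\\
  0,&i\ge I.
 \end{cases}
\end{equation}
Property \eqref{eq:equivariant} is immediate. Any $r-1$ consecutive cosets
$U_0\theta^i$ partition $\F_q^\times$, so each nonzero value is taken
$r^{m-2}=M/q$ times. The remaining $M/q+1$ elements map to zero.
\end{proof}

\section{Extremal Functions in Odd Dimension}

Fix $h$ as in Lemma~\ref{lem:labels}, and define $\varphi:V\to\F_q$ by
\begin{equation}\label{eq:phi}
 \varphi(0)=0,\quad\varphi(x)=h(x^{1-M})\quad(x\ne0).
\end{equation}
With \eqref{eq:balanced} alone, this is Dillon's spread construction of bent
functions \cite{Dil}, in the vectorial form found in \cite{Nyb,Kan}. Bentness
does not by itself give \eqref{eq:type}. For that we need
\eqref{eq:equivariant}, which controls the $r+1$ exceptional subspaces of
Lemma~\ref{lem:spread}.

\begin{proposition}\label{prop:plus}
The function $\varphi$ has type $+1$.
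\end{proposition}
\begin{proof}
Fix $\ell$ and $c$, and put $A_u=\#\{x\in K_u\mid\ell(x)=h(u)-c\}$.
The sum $\sum_uA_u$ counts each nonzero solution of $\varphi(x)=\ell(x)+c$
once. It counts the vector zero $\#h^{-1}(c)$ times, whereas zero is a
solution exactly when $c=0$. By \eqref{eq:balanced},
\[
 N_\varphi(\ell,c)=\sum_{u\in U}A_u-M/q.
\]
Since $M^2/q=q^{m-1}$ and $M/q=q^{m/2-1}$, it remains to find $c_0$, depending
only on $\ell$, with
\begin{equation}\label{eq:target}
 \sum_{u\in U}A_u=M^2/q+M\one{c=c_0}.
\end{equation}
If $\ell=0$, the sum is $M\cdot\#h^{-1}(c)$, and we take $c_0=0$.

Suppose $\ell\ne0$. Take $u_0$ from Lemma~\ref{lem:spread} and set $d=h(u_0)$.
Each of the $M-r$ indices $u\notin U_0u_0$ has $A_u=M/q$. The other indices are
$u=(\mu/\bar\mu)u_0$, one for each class $\mu\F_r^\times$. For these,
$\ell(K_u)=\mu\F_r$, and \eqref{eq:equivariant} gives $h(u)=(\mu/\bar\mu)d$.
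Thus $A_u=M/r$ if
\begin{equation}\label{eq:condition}
 d/\bar\mu-c/\mu\in\F_r,
\end{equation}
and $A_u=0$ otherwise. The element $d/\bar\mu+\bar d/\mu$ is fixed by
conjugation, so it belongs to $\F_r$. Condition \eqref{eq:condition} is
therefore equivalent to
\[
 c+\bar d\in\mu\F_r.
\]
This holds for all $r+1$ classes when $c=-\bar d$, and for exactly one class
otherwise. Hence
\[
 \sum_{u\in U}A_u=(M-r)\frac Mq+\frac Mr\bigl(1+r\one{c=-\bar d}\bigr).
\]
As $rM/q=M/r$, this is \eqref{eq:target} with $c_0=-\bar d$.
\end{proof}

\begin{proposition}\label{prop:minus}
The function $f(x,y)=\varphi(x)+y^{q+1}$ on the $(m+2)$-dimensional space
$\F_{q^m}\times\F_{q^2}$ has type $-1$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:sum} to Proposition~\ref{prop:plus} and
Lemma~\ref{lem:planes}.
\end{proof}

\section{Three Quaternary Variables}

Proposition~\ref{prop:minus} needs at least five variables. We show that three
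do not suffice when $q=4$. Throughout this section, suppose that
$f:\F_4^3\to\F_4$ has type $-1$. For each $\ell$, the four numbers
$N_f(\ell,c)$ are then $18,18,18,10$ in some order.

\subsection{Lines and Planes}

The restriction of $f$ to a parametrized line is a polynomial
\begin{equation}\label{eq:line}
 f(x+tu)=g_3t^3+g_2t^2+g_1t+g_0,\quad t\in\F_4.
\end{equation}
Here $g_3$ is the sum of $f$ over the line, so it does not depend on the
parametrization.

\begin{lemma}\label{lem:sections}
On any affine plane, $f$ agrees with any affine function in $0$, $2$, $4$ or
$6$ points. No line has $g_3=g_2=0$. Exactly $144$ of the $336$ affine lines
have $g_3=0$.
\end{lemma}
\begin{proof}
Let the plane be the zero set of the affine function $w$, and let the affine
function $g$ agree with $f$ in $A$ of its points. At each of the $48$ points
off the plane, exactly one of the four functions $g+sw$, $s\in\F_4$, agrees
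with $f$. Counting all their agreements gives $4A+48=72-8j$ for an integer
$j\ge0$. Thus $A=6-2j$.

Suppose that $f$ is affine on a line. This restriction has four affine
extensions to a plane containing the line, and one of them agrees with $f$ at
each of the other $12$ points of the plane. Some extension then has at least
$4+3$ agreements, which is impossible.

Let $T$ be the number of three-point subsets of lines on which $f$ agrees with
an affine function. On such a subset it agrees with $16$ affine functions, and
on any three noncollinear points it agrees with four. Counting ordered triples
of agreements gives
\[
 64\,(3\cdot18\cdot17\cdot16+10\cdot9\cdot8)=4\cdot64\cdot63\cdot60+16\cdot6T,
\]
so $T=192$. The monic cubic vanishing on $\F_4\setminus\{d\}$ is $(t+d)^3+1$,
whose coefficient of $t^2$ is $d$. Hence \eqref{eq:line} agrees with an affine
function on $\F_4\setminus\{d\}$ exactly when $g_2=dg_3$. A line with
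$g_3\ne0$ contributes one to $T$. A line with $g_3=0$ has $g_2\ne0$ and
contributes nothing. There are thus $336-192=144$ lines with $g_3=0$.
\end{proof}

For a vector $v$, let $\bar v$ be obtained by squaring its entries. Put
\[
 p(x)=x_1x_2x_3,\quad P(x)=(x_2x_3,\ x_1x_3,\ x_1x_2).
\]

\begin{lemma}\label{lem:shape}
Up to an affine function,
\begin{equation}\label{eq:shape}
 f(x)=\beta p(x)^2+Lx\cdot\overline{P(x)}+(b\cdot P(x))^2+C(x)+Q(x),
\end{equation}
where $\beta\in\F_4$, $L$ is a $3\times3$ matrix, $b\in\F_4^3$, and $C$ and
$Q$ are forms of degrees three and two.
\end{lemma}
\begin{proof}
Let $\Tr$ be the trace to $\F_2$, and let $\lambda\ne0$. Every $\F_2$-linear
Boolean function on $\F_4^3$ is $\Tr(\lambda\ell)$ for some $\ell$, and
\[
 \sum_x(-1)^{\Tr(\lambda f(x)+\lambda\ell(x))}
 =\sum_cN_f(\ell,c)(-1)^{\Tr(\lambda c)}=\pm8.
\]
So $\Tr(\lambda f)$ is bent. A bent function of six binary variables has degree
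at most three \cite{Rot}. Since the binary coordinates are linear combinations
of the functions $x_i$ and $x_i^2$, it follows that $f$ is a linear combination
of products of at most three of these. Write
$f=\sum f_{ijk}x_1^ix_2^jx_3^k$ with $0\le i,j,k\le3$. Up to order, the
exponent triples of total degree greater than three that can occur are
\[
 (3,1,0),\quad(2,1,1),\quad(2,2,0),\quad(3,2,0),\quad(2,2,1),\quad(2,2,2).
\]
The last four are those in \eqref{eq:shape}, so we must exclude the first two.

Let $\Pi$ be a plane and $g$ an affine function. By Lemma~\ref{lem:sections},
$f+g$ is nonzero at an even number of points of $\Pi$, so
$\sum_\Pi(f+g)^3=0$. In particular $\sum_\Pi f^3=0$. Also $\sum_\Pi g^3=0$,
since $g$ is nonzero at $0$, $12$ or $16$ points of $\Pi$. Expanding the cube
gives $\Tr(\sum_\Pi fg^2)=0$. As $g$ may be rescaled, $\sum_\Pi fg^2=0$.
Taking $g=x_1$ and $\Pi=\{x_3=\mu x_2\}$, we obtain
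\[
 f_{130}+f_{121}\mu+f_{112}\mu^2+f_{103}\mu^3=0\quad\text{for all }\mu\in\F_4.
\]
These four coefficients therefore vanish. Permuting the variables finishes the
proof.
\end{proof}

\subsection{Reduction to Two Cases}

A \emph{direction} is one of the $21$ one-dimensional subspaces
$\langle u\rangle$ of $\F_4^3$. Call it \emph{flat} if all $16$ lines parallel
to it have $g_3=0$. With $\times$ denoting the cross product,
\begin{align*}
 P(x+tu)&=P(x)+t\,(x\times u)+t^2P(u),\\
 p(x+tu)&=p(x)+t\,u\cdot P(x)+t^2\,x\cdot P(u)+t^3p(u).
\end{align*}
Substitute these in \eqref{eq:shape} and reduce by $t^4=t$. The coefficients
in \eqref{eq:line} are
\begin{align}
 g_3&=\det(\overline{Lu},x,u)^2+C(u)+\beta p(u)^2,\label{eq:g3}\\
 g_2&=\beta(u\cdot P(x))^2+Lx\cdot\overline{x\times u}+Lu\cdot\overline{P(u)}
      +\det(b,x,u)^2+\nabla C(u)\cdot x+Q(u).\label{eq:g2}
\end{align}

\begin{lemma}\label{lem:cases}
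One of the following holds.

\smallskip\noindent
\textup{I.} All five directions in some two-dimensional subspace are flat.

\smallskip\noindent
\textup{II.} $L=0$, and exactly nine directions are flat.
\end{lemma}
\begin{proof}
Put $S(u)=\overline{Lu}$. This map is additive, and
$S(\lambda u)=\lambda^2S(u)$. Let $n_0$ be the number of directions with
$S(u)\in\langle u\rangle$, and let $n_1$ be the number of flat directions.
If $S(u)\notin\langle u\rangle$, then by \eqref{eq:g3} exactly four lines in
that direction have $g_3=0$. Otherwise $g_3$ does not depend on $x$. Thus
$n_1\le n_0$, and Lemma~\ref{lem:sections} gives
\[
 4(21-n_0)+16n_1=144,\quad\text{that is,}\quad4n_1=n_0+15.
\]
In particular $n_0\ge5$ and $n_0\equiv1\pmod4$.

If $S(u)=\mu u$ with $\mu\ne0$, then $\mu^{-1}u$ is the only nonzero fixed
vector of $S$ in $\langle u\rangle$. The fixed vectors form an additive group,
say of order $2^d$. With $k=\dim\ker L$, we get
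\[
 n_0=(4^k-1)/3+2^d-1.
\]
For $k=0,1,2$ this is $2^d-1$, $2^d$ and $2^d+4$, respectively. Among these,
the conditions on $n_0$ allow only $k=2$ and $d=0$. Then $n_0=n_1=5$, and the
flat directions are those of $\ker L$, giving I. If $k=3$, then $n_0=21$ and
$n_1=9$, giving II.
\end{proof}

\subsection{Nonexistence}

\begin{proposition}\label{prop:three}
No function $\F_4^3\to\F_4$ has type $-1$.
\end{proposition}
\begin{proof}
We rule out both cases of Lemma~\ref{lem:cases}.

\smallskip\noindent
\emph{Case I.} Change coordinates so that the subspace is $\{x_3=0\}$, and
apply Lemma~\ref{lem:shape} in the new coordinates. Up to an affine function,
the restriction of $f$ to any plane $x_3=c$ is
\[
 w(x)(x_1x_2)^2+(b_0x_1x_2)^2+C_0(x)+Q_0(x),\quad x=(x_1,x_2),
\]
where $w$, $Q_0$ and $C_0$ are binary forms of degrees one, two and three.
Put $[x,u]=x_1u_2+x_2u_1$. For lines in this plane, the computation behind
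\eqref{eq:g3} gives
\[
 0=g_3=w(u)[x,u]^2+C_0(u)\quad\text{for all }x\text{ and all }u\ne0.
\]
Hence $w=0$, and $C_0$ has five projective zeros, so $C_0=0$. Now
$g_2=(b_0[x,u])^2+Q_0(u)$, and this never vanishes by
Lemma~\ref{lem:sections}. Therefore $b_0=0$ and $Q_0$ is anisotropic.

By Lemma~\ref{lem:planes}, an affine function agrees with $f$ in one or five
points of each of the four parallel planes. Its total number of agreements is
thus divisible by four, and cannot be $10$ or $18$.

\smallskip\noindent
\emph{Case II.} Let $\langle u\rangle$ be flat. Squaring \eqref{eq:g2} and
using Lemma~\ref{lem:sections}, we find that
\begin{equation}\label{eq:nozero}
 \beta^2\,u\cdot P(x)+(u\times b)\cdot x+(\nabla C(u)\cdot x)^2+Q(u)^2\ne0
 \quad\text{for all }x\in\F_4^3.
\end{equation}
If $\beta\ne0$, the left side contains a mixed term $x_ix_j$. Set the third
variable to zero. A translation then turns the left side into a nonzero binary
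quadratic form plus a constant. This has a zero, because every element of
$\F_4$ is a square. Hence $\beta=0$. By \eqref{eq:g3}, the nine flat directions
are precisely the $\F_4$-points of the plane cubic $C=0$.

At each of these points, the linear functions $(u\times b)\cdot x$ and
$\nabla C(u)\cdot x$ have the same kernel. Otherwise one of them would be
nonzero on the kernel of the other, and the left side of \eqref{eq:nozero}
would take every value there. Let $e=b$ if $b\ne0$, and let $e$ be any nonzero
vector if $b=0$. At all nine points we then have
\begin{equation}\label{eq:tangent}
 \nabla C(u)\cdot e=0,\qquad\nabla C(u)=0\iff u\times b=0.
\end{equation}
In particular, either all nine points are singular or at most one is.

Choose coordinates $(z,y_1,y_2)$ in which $e=(1,0,0)$, and write
\[
 C=\alpha z^3+z^2C_1(y)+zC_2(y)+C_3(y),
\]
with $C_j$ a binary form of degree $j$. By \eqref{eq:tangent},
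$\alpha z^2+C_2(y)=0$ at each of the nine points. If $\alpha\ne0$, then
$\langle e\rangle$ is not on the cubic, and each of the five lines through it
carries at most one of the nine points. So $\alpha=0$. Now $\langle e\rangle$
lies on the cubic and is singular by \eqref{eq:tangent}, which means that
$C_1=0$. Any $y$ with $C_2(y)\ne0$ would give a point of the cubic violating
\eqref{eq:tangent}. Hence $C_2$ has five projective zeros, and $C_2=0$.

Thus $C=C_3(y)$ is a cone with vertex $\langle e\rangle$. Since it has
$9=1+2\cdot4$ points, $C_3$ has exactly two distinct projective zeros over
$\F_4$. One of them is double and the other is simple. Exactly five of the
nine points, those on the double line, are therefore singular. This is a
contradiction.
\end{proof}

\section{The Covering Radius}

\begin{theorem}\label{thm:main}
Let $q$ be the square of a prime power. For $n=2$ and for every $n\ge4$,
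\[
 \rho_q(1,n)=(q-1)q^{n-1}-q^{n/2-1}.
\]
The formula fails for $q=4$ and $n=3$, where $44\le\rho_4(1,3)\le45$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bound}, the formula holds exactly when there is a function of
type $-1$ in $n$ variables. For even $n$, Lemmas~\ref{lem:sum}
and~\ref{lem:planes} give the known quadratic example. For odd $n\ge5$, use
Proposition~\ref{prop:minus} with $m=n-2$. For $q=4$ and $n=3$, the bounds
\eqref{eq:known} are $44$ and $46$, and Proposition~\ref{prop:three} rules
out $46$.
\end{proof}

If $q^n$ is not a square, the upper bound in \eqref{eq:known} is irrational.
So for any prime power $q$ and any $n\ge4$, that bound is attained if and only
if the length $q^n$ is a perfect square. The value $\rho_q(1,1)=q-2$ is
elementary \cite{Led}. We have not determined $\rho_q(1,3)$ for any square $q$,
and we do not know whether Proposition~\ref{prop:three} extends to squares
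$q>4$.

\section{Attribution and Disclosure}

The closest earlier work is that of Leducq \cite{Led} and Schmidt \cite{Sch}.
Leducq adds a hyperbolic plane to pass from $n$ to $n+2$; here an anisotropic
plane is added instead, to reverse the type. Schmidt's asymptotic construction
is also modeled on Dillon's, with cyclotomic classes in place of a spread and
a probabilistic correction. The ingredient that makes the count exact here is
the equivariant labeling \eqref{eq:equivariant} of a spread defined over
$\F_{\sqrt q}$.

This paper was written by an AI system. No proof in it relies on machine
computation.

\end{document}
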